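# Exact uniqueness classes for the Cauchy problem of a one-dimensional local martingale diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Huang, Song and Zhu proved that, for locally Hölder $\sigma$, the stochastic solution of $u_t=\frac12\sigma^2(x)u_{xx}$ on the half-line is the unique classical solution of linear growth if and only if $\int^\infty x\sigma^{-2}dx=\infty$. We solve the uniqueness problem for every growth bound $h$ and every Borel $\sigma$ satisfying the Engelbert–Schmidt conditions. Uniqueness and the comparison principle hold if and only if an explicit sequence built from $\sigma$ and $h$ satisfies the Denjoy–Carleman condition. When $h(x)\ge x$, a lower bound on the solution is enough.

## 1. Introduction

Let $\sigma:(0,\infty)\to\mathbb R\setminus\{0\}$ be Borel, with $\sigma^{-2}$ locally integrable. Put $\rho=2/\sigma^2$ and $m(dx)=\rho(x)\,dx$. The equation $dX=\sigma(X)\,dW$, with absorption at $0$, has a weak solution that is unique in law. It is a non-exploding strong Markov process [KS, §5.5]. Fix $T>0$. For continuous $g$ on $[0,\infty)$, consider

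$$u_t=\tfrac12\sigma^2u_{xx}\ \text{ on }(0,T]\times(0,\infty),\qquad u(0,x)=g(x),\qquad u(t,0)=g(0).\tag{1}$$

Time is reversed relative to [CHSZ]. A *classical solution* is continuous on $[0,T]\times[0,\infty)$, is $C^{1,2}$ on $(0,T]\times(0,\infty)$, and satisfies (1) at every point. The *stochastic solution* is $U_g(t,x)=\mathbb E_xg(X_t)$. By [DS, Ko], $X$ is a martingale if and only if

$$\int_1^\infty x\,\sigma^{-2}(x)\,dx=\infty.\tag{M}$$

### Previous results

The main theorem of [CHSZ] assumes that $\sigma$ is locally Hölder continuous. It states that (M) holds if and only if, for every $T$ and every $g$ of linear growth that is bounded below, $U_g$ is the unique classical solution of linear growth. This extends Ekström–Tysk [ET] and Bayraktar–Xing [BX1]. Multidimensional results for bounded and linearly growing solutions are in [BX2].

For rough coefficients, two results on the real line go beyond linear growth.

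* Ekström, Janson and Tysk [EJT] allow general speed measures. They prove existence, uniqueness and smoothness in $t$ in the class $o(\Psi)$, where $\Psi''$ is a multiple of $|x|\,m$.
* Çetin and Larsen [CL] treat strict local martingales. They prove uniqueness among functions dominated by a positive solution of $\frac12\sigma^2\Phi''=\lambda\Phi$, subject to a condition at each entrance boundary.

These growth conditions are only sufficient. At an end where $\sigma=1$, they give subcubic and exponential growth respectively.

For the heat equation, Täcklind [T] found the exact answer. If $p$ is positive and nondecreasing, then $e^{xp(x)}$ defines a uniqueness class if and only if $\int^\infty dx/p=\infty$. Extensions to variable coefficients, such as [Z, EKP], impose growth or structure conditions on the coefficients. Widder's theorem on nonnegative solutions [W] is extended in [IM, Mu]. The related theory of minimal parabolic functions in one dimension is developed in [Kü, KL].

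### New results

Write $\tau_y$ for the hitting time of $y$, and $\tau_{a,b}=\tau_a\wedge\tau_b$. A locally bounded Borel function $u$ on $[0,T]\times[0,\infty)$ is a *subsolution* if

$$u(t,x)\le\mathbb E_x\,u(t-\theta,X_\theta),\qquad\theta=(t-s)\wedge\tau_{a,b},\tag{2}$$

whenever $0\le s\le t\le T$ and $0\le a\le x\le b<\infty$. It is a *solution with data $g$* if equality holds and it has the initial and boundary values in (1). A *null solution* has data $0$.

By Itô's formula and localization, classical (sub)solutions are (sub)solutions. If $\sigma^2$ is continuous, every solution is classical (Proposition 8).

A *weight* is any continuous $h:[1,\infty)\to(0,\infty)$. An inequality such as $u\le Ch$ is understood on $[0,T]\times[1,\infty)$, for some constant $C$. For $n\ge1$ define

$$A_n=\sup\left\{\frac{a_1}{h(a_{n+1})}\prod_{k=1}^n\Big[(a_{k+1}-b_k)\int_{a_k}^{b_k}\frac{2\,dy}{\sigma^2(y)}\Big]\ :\ 1\le a_1<b_1<a_2<\dots<b_n<a_{n+1}\right\}\in(0,\infty].$$

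Our criterion is

$$\sum_{n=1}^\infty\ \sup_{k\ge n}A_k^{1/k}=\infty.\tag{DC}$$

This is the Denjoy–Carleman quasi-analyticity condition for the sequence $1/A_n$.

**Theorem 1.** *For every $\sigma$ as above and every weight $h$, the following are equivalent.*

* *(a) (DC) holds.*
* *(b) Every subsolution with $u(0,\cdot)\le0$, $u(\cdot,0)\le0$ and $u\le Ch$ satisfies $u\le0$.*
* *(c) The only null solution with $|u|\le Ch$ is $u=0$.*

Call $g$ *admissible* if $\mathbb E_x|g(X_t)|$ is locally bounded on $[0,T]\times[0,\infty)$. Then $U_g$ is a solution, by the strong Markov property. Data of linear growth are admissible, since $\mathbb E_xX_t\le x$.

**Theorem 2.** *Let $h$ be a weight with $h(x)\ge x$.*

1. *If (DC) holds and $g$ is admissible, then every solution with data $g$ and $u\ge-Ch$ equals $U_g$. No upper bound on $u$ is required.*
2. *The following are equivalent:*
   * *$\sigma^2$ is continuous and (DC) holds;*
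   * *for every admissible $g$ that is bounded below, $U_g$ is a classical solution, and is the only one satisfying $u\ge-Ch$.*
3. *For $h(x)=x$, (DC) is equivalent to (M).*

The case $h(x)=x$ contains the main theorem of [CHSZ]. It replaces Hölder continuity by a necessary condition and removes the upper bound on $u$.

For regular weights, (DC) becomes a single integral test. It has the form (M) when $h(x)=x$, and the form of Täcklind's test when $\sigma=1$.

**Theorem 3.**

1. *Let $h$ be a convex weight with right derivative $h'>0$. Then (DC) implies*
$$\int_1^\infty\frac{h(x)}{\sigma^2(x)\,h'(x)}\,dx=\infty.\tag{3}$$
2. *Suppose also that $h\in C^2$, that $hh''/h'^2$ is bounded, and that $|\sigma|h'/h$ is nondecreasing. Then (DC) is equivalent to (3).*
3. *For every weight with $h(x)/x\to\infty$, there is a smooth $\sigma>0$ that satisfies (M) but not (DC).*

For example, let $\sigma^2=x^2(\log ex)^\alpha$ and $h=\exp((\log ex)^\beta)$ on $[1,\infty)$, with $\alpha\ge0$ and $\beta\ge1$. Then uniqueness holds exactly when $\alpha+\beta\le2$. Part 3 shows that the martingale property alone gives uniqueness in no fixed superlinear class.

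The principal new result is Theorem 1. To my knowledge, no necessary and sufficient condition for general $(\sigma,h)$ was known, even for smooth $\sigma$. Proposition 8 is essentially known ([IMcK, §4.11], [EJT]). It is proved here because we need it without a growth condition.

## 2. Preliminaries

Suppose $f'$ is locally absolutely continuous on $(0,\infty)$ and $f''=\rho k$, with $k$ locally bounded. By the Itô–Tanaka and occupation formulas,
$$f(X_t)-\int_0^tk(X_s)\,ds,$$
stopped at $\tau_{a,b}$, is a martingale for $a>0$. Taking $k=1$ shows that $\mathbb E_x\tau_{a,b}<\infty$.

Likewise, if $f''=z\rho f$ with $z\in\mathbb C$, then $e^{-zt}f(X_t)$ stopped at $\tau_{a,b}$ is a martingale. This extends to $a=0$ when $f$ is continuous at $0$.

### The function $\varphi$

Let $m_1$ be the restriction of $m$ to $[1,\infty)$, and define $\varphi$ by

$$\varphi(z,x)=x+z\int_0^x(x-y)\varphi(z,y)\,m_1(dy).$$

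Thus $\varphi(z,x)=x$ for $x\le1$. For $x>1$, the coefficient of $z^n$ is

$$\int_{1<y_1<\dots<y_n<x}y_1(y_2-y_1)\cdots(x-y_n)\,dm^n\ \le\ \Big(\frac{x}{n+1}\Big)^{n+1}\frac{m([1,x])^n}{n!}.$$

So $\varphi(\cdot,x)$ is entire of order at most $1/2$ and has nonnegative coefficients.

By Sturm–Liouville theory its zeros are simple and equal to $-\lambda_n(x)$, where $0<\lambda_1(x)<\lambda_2(x)<\cdots$ are the eigenvalues of
$$-y''=\lambda y\,m_1,\qquad y(0)=y(x)=0.$$
The numbers $1/\lambda_n(x)$ are the positive eigenvalues of the form $\int f^2dm_1$ on $H_0^1(0,x)$, normed by $\|f'\|_2$. They are also the eigenvalues of the Green operator on $L^2([1,x],m)$. By min–max, $\lambda_n(x)$ is nonincreasing in $x$. Set $\lambda_n(x)=\infty$ for $x\le1$.

Hadamard's theorem and the coefficient of $z$ give

$$\varphi(z,x)=x\prod_n\Big(1+\frac z{\lambda_n(x)}\Big),\qquad\sum_n\frac1{\lambda_n(x)}\le\int_0^xy\,m_1(dy).\tag{4}$$

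In particular, $\varphi(\lambda',x)/\varphi(\lambda,x)$ is nondecreasing in $x$ when $\lambda'>\lambda>0$. If (M) holds, then for each $\lambda>0$

$$\varphi(\lambda,x)/x\to\infty\quad\text{and}\quad\varphi(2\lambda,x)/\varphi(\lambda,x)\to\infty\qquad(x\to\infty).\tag{5}$$

Indeed, $\varphi'(\lambda,x)\ge\lambda\int_1^xy\,dm\to\infty$, which gives the first limit. If the second ratio had a finite limit $r\ge1$, then $\varphi''(2\lambda,x)/\varphi''(\lambda,x)\to2r$. Integrating twice would give $r=2r$.

### The function $\psi$

For $\operatorname{Re}z\ge0$ and $0\le x\le1$, let $\psi(z,x)=\mathbb E_x[e^{-z\tau_1};\tau_1<\infty]$. Then $|\psi(z,x)|\le x$.

On $[a,1]$ with $a>0$, every solution of $y''=z\rho y$ satisfies $y(x)=\mathbb E_x[e^{-z\tau_{a,1}}y(X_{\tau_{a,1}})]$. Hence the Dirichlet problem for this equation is uniquely solvable. By the strong Markov property, $\psi$ agrees with the solution that has its boundary values. So $\psi''=z\rho\psi$ on $(0,1]$, and we continue $\psi$ to $(0,\infty)$ as a solution.

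Taylor's formula at $1$ and reduction of order give

$$\psi'(z,1)=2-2\psi(z,\tfrac12)+2z\int_{1/2}^1(y-\tfrac12)\psi(z,y)\,m(dy),$$

$$\psi(z,x)=\varphi(z,x)\Big(1+(\psi'(z,1)-1)\int_1^x\frac{dy}{\varphi(z,y)^2}\Big),\qquad x\ge1.$$

By (4), $|\varphi(z,y)|\ge y$. It follows that $\psi(\cdot,x)$ is holomorphic in the open right half-plane and continuous on its closure, and that

$$|\psi(z,x)|\le C_0(1+|z|)\,|\varphi(z,x)|\qquad(x\ge0,\ \operatorname{Re}z\ge0).\tag{6}$$

For $\lambda>0$ we have $\psi'(\lambda,1)\ge1$, because $\psi(\lambda,x)\le x$ on $[0,1]$ with equality at $1$. Optional stopping gives $\mathbb E_1e^{-\lambda\tau_R}=1/\psi(\lambda,R)$ for $R\ge1$. Therefore

$$\frac1{C_0(1+\lambda)\varphi(\lambda,R)}\le\mathbb E_1e^{-\lambda\tau_R}\le\frac1{\varphi(\lambda,R)}.\tag{7}$$

## 3. A spectral form of the criterion

Put $P_0(x)=Q_0(x)=x$. For $n\ge1$ put

$$P_n(x)=\frac{x}{\lambda_1(x)\cdots\lambda_n(x)},\qquad Q_n(x)=\sup\ a_1\prod_{k=1}^n(a_{k+1}-b_k)\,m([a_k,b_k]).$$

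The supremum is over $1\le a_1<b_1<\dots<b_n<a_{n+1}=x$. Thus $A_n=\sup_{x>1}Q_n(x)/h(x)$.

We use the Kac–Krein–Muckenhoupt form of Hardy's inequality [Mk]. The best constant $\kappa$ in
$$\int_c^df^2d\mu\le\kappa\int_c^df'^2dx,\qquad f(c)=0,$$
satisfies $B\le\kappa\le4B$, where $B=\sup_r(r-c)\mu([r,d])$. The idea of cutting an interval into cells with equal Hardy constants is familiar from [EEH].

**Lemma 4.** *For $x>1$ we have $Q_n(x)\le P_n(x)$. Moreover, with $K=384^3$,*

$$\max_{n\ge0}r^nP_n(x)\le K\sup_{j\ge0}(Kr)^jQ_j(x)\qquad(r>0).\tag{8}$$

*Proof that $Q_n\le P_n$.* Fix the points $a_k,b_k$ and put $M_k=m([a_k,b_k])$. Let $B$ be a Brownian motion and let $Y_k=M_k^{-1}\int_{a_k}^{b_k}B_y\,m(dy)$. Let $\Gamma$ be the covariance matrix of $(Y_k)$ given $B_x=0$.

The covariance of the Brownian bridge is the Green function $G$ of $(0,x)$. So $(\sqrt{M_kM_l}\,\Gamma_{kl})$ is the compression of the Green operator to the span of $n$ orthonormal functions. Hence $x\det\Gamma\prod M_k\le P_n(x)$.

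On the other hand,
$$x\det\Gamma=\det\operatorname{Cov}(Y_1,\dots,Y_n,B_x)=\det\operatorname{Cov}(Y_1,Y_2-Y_1,\dots,B_x-Y_n).$$
The last vector is the sum of $(B_{a_1},B_{a_2}-B_{b_1},\dots,B_x-B_{b_n})$ and an independent vector. Its covariance determinant is therefore at least $a_1\prod(a_{k+1}-b_k)$.

*Proof of (8).* The maximum is attained at $n=\#\{k:\lambda_k(x)\le r\}$. We may assume $n\ge1$. Put $\lambda=\lambda_{n+1}(x)>r$.

**Cells.** The eigenfunction for $\lambda$ has zeros $0=z_0<\dots<z_{n+1}=x$, and one critical point $p_k$ in each $(z_k,z_{k+1})$. Define
$$J_{2k}=[z_k,p_k],\qquad J_{2k+1}=[p_k,z_{k+1}]\qquad(0\le k\le n),$$
and put $E_i=J_i\cup J_{i+1}$ for $0\le i\le2n$. Let $w_i$ be Lebesgue measure for even $i$, and $m_1$ for odd $i$.

On each cell $J_i$ the eigenfunction has one sign, so it is the ground state of the mixed Dirichlet–Neumann problem. Thus the Hardy constant of $J_i$, for functions vanishing at the endpoint that is a zero, equals $1/\lambda$. Cauchy–Schwarz gives $|J_i|\,m_1(J_i)\ge1/\lambda$. Hardy's inequality gives

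$$\frac1{4\lambda}\le\max_s\ w_i\big(J_i\cap[0,s]\big)\,w_{i+1}\big(J_i\cap[s,x]\big)\le\frac1\lambda.\tag{9}$$

**Moving the mass to the zeros.** Let $\mathcal Q(f)=\sum_{k=1}^nm_1(E_{2k-1})f(z_k)^2$. Let $\kappa_1\ge\dots\ge\kappa_n$ be the positive eigenvalues of this form on $H_0^1(0,x)$. Apply Hardy's inequality to $f-f(z_k)$ on the cells adjacent to each $z_k$. This gives
$$\|f\|_{L^2(m_1)}\le\mathcal Q(f)^{1/2}+\lambda^{-1/2}\|f'\|_2.$$
By min–max, $\lambda_k(x)^{-1/2}\le\kappa_k^{1/2}+\lambda^{-1/2}$ for $k\le n$.

If $f$ is affine between consecutive zeros, then
$$\|f'\|_2^2\le2\sum_{k=1}^nf(z_k)^2\big(|J_{2k-1}|^{-1}+|J_{2k}|^{-1}\big)\le2\lambda\,\mathcal Q(f).$$
So $\kappa_n\ge1/(2\lambda)$, and hence $1/\lambda_k(x)\le(1+\sqrt2)^2\kappa_k\le6\kappa_k$. Since $x\det(G(z_k,z_l))_{k,l=1}^n=\prod_{k=0}^n(z_{k+1}-z_k)$, we obtain

$$P_n(x)\le6^n\,x\,\kappa_1\cdots\kappa_n=6^n\prod_{i=0}^{2n}w_i(E_i).\tag{10}$$

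**Removing overlaps.** Let each $E_i$ choose one of its two cells that carries at least half of $w_i(E_i)$. If no other interval chooses that cell, replace $E_i$ by it.

Otherwise some $J_i$ is chosen by both $E_{i-1}$ and $E_i$. Such pairs are disjoint. Bisect $J_i$. One half carries at least half of its $m_1$-mass, so one of the following cases occurs.

* *The left half carries at least half of $w_{i-1}(J_i)$, and the right half at least half of $w_i(J_i)$.* Replace $E_{i-1},E_i$ by these halves.
* *The same holds with left and right exchanged.* Since $w_{i+1}=w_{i-1}$, (9) gives $w_{i-1}(E_{i-1})w_i(E_i)\le16/\lambda$.
  * If $J_{i+1}$ has not been chosen, replace $E_{i-1},E_i$ by the two parts of $J_{i+1}$ that attain the maximum in (9). The product of their weights is at least $1/(4\lambda)$.
  * If $J_{i+1}$ has been chosen, delete $E_{i-1}$ and $E_i$. In this case $E_{i+1}$ exists and is the only interval choosing $J_{i+1}$, so it is not deleted.

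We are left with $2j+1$ ordered, non-overlapping intervals, where $j\le n$. They are weighted alternately by length and by $m_1$, beginning and ending with length. The product of their weights is therefore at most $Q_j(x)$.

Each of the $n-j$ deleted pairs is immediately followed by an interval that is not deleted. So $n-j\le2j+1$, that is, $n\le3j+1$. Each replacement loses a factor of at most $8$ per interval, and each deleted pair has weight at most $16/\lambda$. By (10),

$$P_n(x)\le6^n8^{2n+1}\lambda^{j-n}Q_j(x)\le K^{j+1}r^{j-n}Q_j(x).\qquad\square$$

Consider the following condition.

> **(S)** There are $\nu_n>0$ with $\sum1/\nu_n<\infty$, and a constant $C$, such that $\nu_1\cdots\nu_nP_n(x)\le Ch(x)$ for all $n\ge0$ and $x\ge1$.

**Lemma 5.** *(S) holds if and only if (DC) fails. If (M) fails and $\inf h(x)/x>0$, then (S) holds.*

*Proof.* Assume (S). Rearranging $(\nu_n)$ in nondecreasing order does not increase its partial products, so we may assume it is nondecreasing. By Lemma 4, $A_n^{1/n}\le C'(\nu_1\cdots\nu_n)^{-1/n}$. The right side is nonincreasing. It is summable by Carleman's inequality $\sum(\epsilon_1\cdots\epsilon_n)^{1/n}\le e\sum\epsilon_n$. So (DC) fails.

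Conversely, suppose (DC) fails, and put $1/\gamma_n=\sup_{k\ge n}A_k^{1/k}$. Then $(\gamma_n)$ is nondecreasing and $\sum1/\gamma_n<\infty$. Also $\sup x/h(x)<\infty$, because $A_1\ge(x-2)m([1,2])/h(x)$. Hence $Q_j(x)\le Ch(x)/(\gamma_1\cdots\gamma_j)$ for all $j\ge0$.

The quantity $\gamma_n^j/(\gamma_1\cdots\gamma_j)$ is largest at $j=n$. So (8) with $r=\gamma_n/K$ gives (S) with $\nu_n=\gamma_n/K$.

For the last assertion, take $\nu_n=\lim_{x\to\infty}\lambda_n(x)$ and use (4). $\square$

## 4. The comparison principle

We pass an estimate down a chain of barriers, gaining some time at each step. This is in the spirit of Täcklind's argument and of Bang's proof of the Denjoy–Carleman theorem [B].

**Proposition 6.** *If Theorem 1(b) fails, then (S) holds.*

*Proof.* Let $u$ be a subsolution that is positive somewhere and satisfies $u(0,\cdot)\le0$, $u(\cdot,0)\le0$ and $u\le h$.

**Step 1: barriers.** Let $\lambda,\epsilon>0$ and $R\ge1$. Suppose $h(R)\le\epsilon\varphi(\lambda,R)$, and $u(s,\cdot)\le\epsilon\varphi(\lambda,\cdot)$ on $[0,R]$. The process $e^{-\lambda t}\varphi(\lambda,X_t)$, stopped at $\tau_{0,R}$, is a supermartingale. So (2) gives

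$$u(t,x)\le\epsilon e^{\lambda(t-s)}\varphi(\lambda,x)\quad\text{on }[s,T]\times[0,R].\tag{11}$$

If $\varphi(\lambda,\cdot)/h$ were unbounded on $[1,\infty)$, then (11) with $s=0$ would give $u\le0$. So this ratio is bounded for every $\lambda>0$. In particular $\inf h(x)/x>0$. By Lemma 5, we may now assume (M).

**Step 2: touching points.** By (5), $\varphi(\lambda,x)/h(x)\to0$ as $x\to\infty$, for every $\lambda>0$. For $k\ge0$, let $R_k$ be the smallest maximizer of $\varphi(2^k,\cdot)/h$ on $[1,\infty)$. Choose $c_k>0$ so that $\beta_k=c_k\varphi(2^k,\cdot)$ satisfies
$$\beta_k\le h\ \text{ on }[1,\infty),\qquad\beta_k(R_k)=h(R_k).$$
Since $\beta_{k+1}/\beta_k$ is nondecreasing, $R_{k+1}\ge R_k$.

For $y\ge1$, the integral equation gives $\varphi(\lambda,y+1)\ge(1+c(y)\lambda)\varphi(\lambda,y)$ with $c(y)>0$. Therefore
$$\sup_{[0,y]}\beta_k\le\frac{h(y+1)}{1+c(y)2^k}\to0.$$
So $\beta_k\to0$ locally uniformly, and consequently $R_k\to\infty$.

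Put
$$d_k(\ell)=\log\frac{\ell+2^{k+1}}{\ell+2^k},\qquad d_k(\infty)=0,\qquad D_k(x)=\sum_nd_k(\lambda_n(x)).$$
Each $d_k$ is decreasing. By (4), $\log(\beta_{k+1}/\beta_k)$ differs from $D_k$ by a constant.

**Step 3: the total time gained is finite.** Define $\delta_k\ge0$ by
$$\exp(2^{k+2}\delta_k)\,\beta_{k+2}(R_k)=\beta_k(R_k).$$
Then $\exp(2^{k+2}\delta_k)\beta_{k+2}\le\beta_k$ on $[0,R_k]$. By (11),

$$u\le\beta_{k+2}\text{ on }[0,s]\times[0,R_{k+2}]\quad\Longrightarrow\quad u\le\beta_k\text{ on }[0,(s+\delta_k)\wedge T]\times[0,R_k].$$

Suppose $\sum\delta_k=\infty$. Then the sum diverges over the indices of one parity. For any $j$ of that parity, start with $s=0$ at a sufficiently large index and descend to $j$. This gives $u\le\beta_j$ on $[0,T]\times[0,R_j]$. Letting $j\to\infty$ gives $u\le0$, a contradiction. Hence $\sum\delta_k<\infty$.

**Step 4: counting eigenvalues.** We have $\beta_k(R_k)\ge\beta_{k+1}(R_k)$ and $\beta_{k+2}(R_{k+1})\le\beta_{k+1}(R_{k+1})$. Therefore
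$$2^{k+2}\delta_k\ge D_{k+1}(R_{k+1})-D_{k+1}(R_k).$$
With $F_k=2^{-k}D_k$, this reads
$$F_k(R_k)-F_{k+1}(R_k)\le2\delta_k+F_k(R_k)-F_{k+1}(R_{k+1}).\tag{12}$$
The partial sums of the right side are at most $2\sum\delta_k+F_0(R_0)$.

For $\ell=2^kr$ we have
$$d_k(\ell)-\tfrac12d_{k+1}(\ell)=\tfrac12\log\Big(1+\frac{3r+4}{(r+1)^2(r+4)}\Big).$$
This is positive, and is at least an absolute constant $c>0$ for $0\le r\le1$. So the left side of (12) is at least $c\,2^{-k}N_k$, where $N_k=\#\{n:\lambda_n(R_k)\le2^k\}$. Thus $\sum2^{-k}N_k<\infty$.

Define $\gamma_n=\min\{2^k:k\ge0,\ \lambda_n(R_k)\le2^k\}$. It is finite, and
$$\sum_n1/\gamma_n\le\sum_k2^{-k}N_k<\infty.$$

**Step 5: a lower bound for $h$.** Let $x\ge R_0$, and choose $p$ with $R_p\le x<R_{p+1}$. Since $\beta_{k+1}\ge\beta_k$ at $R_{k+1}$,
$$\log\frac{\beta_{k+1}(x)}{\beta_k(x)}\ge D_k(x)-D_k(R_{k+1}).$$
Sum this over $k<p$ and use $h\ge\beta_p$. We get $\log h(x)\ge\log(c_0x)+\sum_nS_n$, where

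$$S_n=\log\Big(1+\frac1{\lambda_n(x)}\Big)+\sum_{k<p}\big[d_k(\lambda_n(x))-d_k(\lambda_n(R_{k+1}))\big].$$

The bracket is nonnegative for $k<p$ and nonpositive for $k\ge p$. Hence $S_n\ge0$, and replacing $p$ by any other integer $q\ge0$ does not increase $S_n$.

Take $q$ with $2^q=\gamma_n$. For $k\le q-2$ we have $\lambda_n(R_{k+1})\ge\lambda_n(R_{q-1})>2^{q-1}$, so $d_k(\lambda_n(R_{k+1}))\le2^{k-q+1}$. For $k=q-1$ use $d_k\le\log2$. The subtracted terms therefore sum to at most $2$, while the other terms telescope. Thus
$$S_n\ge\log\big(1+\gamma_n/\lambda_n(x)\big)-2.$$

Put $\nu_n=e^{-2}\gamma_n$. Use this bound for the first $n$ terms and nonnegativity for the rest. This gives $h(x)\ge c_0\nu_1\cdots\nu_nP_n(x)$ for $x\ge R_0$. For $1\le x\le R_0$ we have $P_n(x)\le P_n(R_0)$ and $h(R_0)\le Ch(x)$. So (S) holds. $\square$

## 5. Nonzero null solutions

The next construction is a Laplace transform version of the Tychonoff–Täcklind example.

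**Proposition 7.** *If (S) holds, there is a nonzero null solution with $|u|\le Ch$.*

*Proof.* By (S), for $r>0$ and $x\ge1$,
$$x\prod_n\max\Big(1,\frac r{\lambda_n(x)}\Big)=\max_nr^nP_n(x)\le Ch(x)\prod_n\max\Big(1,\frac r{\nu_n}\Big).$$
Take logarithms, put $r=|\xi|s$, and integrate against the probability density $2s(1+s^2)^{-2}$ on $(0,\infty)$. Integration by parts shows that
$$\int_0^\infty\log^+(as)\frac{2s\,ds}{(1+s^2)^2}=\tfrac12\log(1+a^2).$$
With $\Pi(z)=\prod(1+z/\nu_n)$, we obtain $|\varphi(i\xi,x)|\le Ch(x)|\Pi(i\xi)|$ for real $\xi$.

In the right half-plane $|\Pi|\ge1$, and $\varphi(\cdot,x)$ has order at most $1/2$. By the Phragmén–Lindelöf theorem, $|\varphi(z,x)/\Pi(z)|\le Ch(x)$ throughout that half-plane. So, by (6), the function
$$V(z,x)=\frac{\psi(z,x)}{(1+z)^3\Pi(z)}$$
is bounded there by $C(1+|z|)^{-2}h(x)$ for $x\ge1$, and by $C(1+|z|)^{-2}x$ for $x\le1$. Define
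$$u(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{i\xi t}V(i\xi,x)\,d\xi,\qquad t\in\mathbb R.$$

This function is real and continuous, vanishes at $x=0$, and satisfies $|u|\le Ch$ for all $t$. Closing the contour to the right shows that $u=0$ for $t\le0$. Each function $e^{i\xi t}\psi(i\xi,x)$ satisfies (2) with equality, so $u$ does too, by Fubini's theorem. Since $V(i\xi,1)\ne0$, we have $u\not\equiv0$.

Let $t_*=\inf\{t:u(t,\cdot)\not\equiv0\}$. Then $u(t_*+t,x)$ is a nonzero null solution on $[0,T]\times[0,\infty)$. $\square$

**Proof of Theorem 1.** Proposition 6 and Lemma 5 give (a)$\Rightarrow$(b). Applying (b) to $\pm u$ gives (c). Lemma 5 and Proposition 7 give (c)$\Rightarrow$(a). $\square$

## 6. Regularity and one-sided bounds

**Proposition 8.** *Every solution with continuous data is continuous on $[0,T]\times[0,\infty)$. If $\sigma^2$ is continuous, it is classical.*

*Proof.* Fix $0<a<b$ and put $\tau=\tau_{a,b}$. Call a function $f$ *regular* if:

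* $f$ is continuous on $[0,T]\times(a,b)$;
* $f_t$ exists and is continuous for $t>0$;
* for each $t>0$, $f_{xx}=\rho f_t$ as distributions in $x$.

If $\rho$ is continuous, a regular function is $C^{1,2}$ for $t>0$ and solves the equation pointwise.

After subtracting an affine function, we may assume $g(a)=g(b)=0$. Then
$$u(t,x)=\mathbb E_x[g(X_t);t<\tau]+\sum_{c\in\{a,b\}}\mathbb E_x[u(t-\tau,c);\tau\le t,\ X_\tau=c].$$
We show that each term is regular.

Let $(\kappa_n,e_n)$ be the Dirichlet eigenpairs of $-e''=\kappa\rho e$ on $(a,b)$, orthonormal in $L^2(m)$. Then $\sum1/\kappa_n<\infty$ and $\|e_n\|_\infty^2\le(b-a)\kappa_n$. The span of the $e_n$ is dense in $H_0^1(a,b)$, hence in $C_0(a,b)$. By Section 2, $\mathbb E_x[e_n(X_t);t<\tau]=e^{-\kappa_nt}e_n(x)$.

Approximating $g$ uniformly shows that the first term is continuous up to $t=0$. It also shows that for $t>0$ this term equals $\sum e^{-\kappa_nt}\langle g,e_n\rangle e_n(x)$. The series and its $t$-derivative converge uniformly for $t$ bounded away from $0$, so the first term is regular.

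For the term $c=b$, let $y''=i\xi\rho y$, $y(a)=0$, $y'(a)=1$, and put $q=|y|^2$. Then
$$\bar y(x)y'(x)=\int_a^x|y'|^2+i\xi\int_a^xq\,dm.$$
So $q$ is increasing and $q''=2|y'|^2\ge2\xi^2(\int_a^xq\,dm)^2/q$. For $a<x_1<x_2\le b$, Taylor's formula gives
$$q(x_2)^2\ge2\xi^2q(x_1)^2\int_{x_1}^{x_2}(x_2-x)\,m([x_1,x])^2dx.$$
Apply this on each piece of a subdivision of $[b',b]$, where $a<b'<b$. It follows that $y(x)/y(b)=O(|\xi|^{-N})$ for every $N$, uniformly for $x\le b'$.

Now $y(x)/y(b)=\mathbb E_x[e^{-i\xi\tau};X_\tau=b]$. By Fourier inversion, $\mathbb P_x(\tau\in dt,X_\tau=b)$ has a density $k(t,x)$. Both $k$ and $k_t$ are continuous on $\mathbb R\times(a,b)$. Moreover $k=0$ for $t\le0$, and $k_{xx}=\rho k_t$. The term in question equals $\int_0^Tk(t-r,x)u(r,b)\,dr$, so it is regular. The term $c=a$ is symmetric.

Finally, for $x\le\epsilon$ we have $\mathbb P_x(\tau_\epsilon<\infty)\le x/\epsilon$. Hence
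$$|u(t,x)-g(0)|\le\sup_{[0,\epsilon]}|g-g(0)|+\frac{2x}\epsilon\sup_{[0,T]\times[0,\epsilon]}|u|.$$
This gives continuity at $x=0$. $\square$

**Proposition 9.** *Under (M), every nonnegative null solution vanishes.*

*Proof.* Following Widder, put $v(t,x)=\int_0^tu(s,x)\,ds$. This is nondecreasing in $t$. For $R>1$ it satisfies $v(t,1)=\mathbb E_1[v(t-\tau_R,R);\tau_R\le t]$. Let $\epsilon=T/7$ and $t<\epsilon$. Then

$$v(t,1)\le v(\epsilon,R)\,\mathbb P_1(\tau_R\le t),\qquad v(T,1)\ge v(\epsilon,R)\,\mathbb P_1(\tau_R\le6\epsilon).\tag{13}$$

Given $\lambda>0$, use (5) and continuity to choose $R$ with $\varphi(2\lambda,R)=e^{2\epsilon\lambda}\varphi(\lambda,R)$. Put $f=1/\varphi(\lambda,R)$. Cauchy–Schwarz applied to the power series gives $\varphi(\lambda,R)^2\le\varphi(\lambda/2,R)\varphi(2\lambda,R)$. So $1/\varphi(\lambda/2,R)\le e^{2\epsilon\lambda}f$. By (7),

$$\mathbb E_1[e^{-\lambda\tau_R};\tau_R<\epsilon]\le e^{\epsilon\lambda}\,\mathbb E_1e^{-2\lambda\tau_R}\le e^{-\epsilon\lambda}f,$$

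$$\mathbb E_1[e^{-\lambda\tau_R};\tau_R>6\epsilon]\le e^{-3\epsilon\lambda}\,\mathbb E_1e^{-\lambda\tau_R/2}\le e^{-\epsilon\lambda}f.$$

For large $\lambda$, the lower bound in (7) therefore gives
$$\mathbb P_1(\tau_R\le6\epsilon)\ge\frac{e^{\epsilon\lambda}f}{2C_0(1+\lambda)}.$$
Also $\mathbb P_1(\tau_R\le t)\le e^{\lambda t}f$. By (13),
$$v(t,1)\le2C_0(1+\lambda)e^{-\lambda(\epsilon-t)}v(T,1)\to0\qquad(\lambda\to\infty).$$

Since $u$ is continuous, $u(\cdot,1)=0$ on $[0,T/7]$. The hypotheses are invariant under rescaling $x$, so $u=0$ on $[0,T/7]\times[0,\infty)$. Repeating the argument gives $u=0$ up to time $T-(6/7)^kT$ for every $k$, and hence up to time $T$. $\square$

**Proof of Theorem 2.**

*Part 1.* By Lemma 5, (DC) implies (M). The solution $w=u+U_{g^-}$ has data $g^+$ and satisfies $w\ge-Ch$. Theorem 1(b), applied to $-w$, gives $w\ge0$. By (2) with equality,
$$w(t,x)\ge\mathbb E_x[g^+(X_t);\tau_R>t]\qquad(R>x).$$
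Letting $R\to\infty$ gives $w\ge U_{g^+}$. By Proposition 9, $w=U_{g^+}$. Hence $u=U_g$.

*Part 2.* Sufficiency follows from part 1 and Proposition 8.

For necessity, fix $x_0>0$ and take $g(x)=\min(|x-x_0|,1)$. Since $\sigma(x_0)\ne0$, the process cannot remain at $x_0$ throughout $[0,T]$. So $U_g(\cdot,x_0)$ is not constant, and $\partial_tU_g(t_0,x_0)\ne0$ for some $t_0$. Then $\partial_{xx}U_g(t_0,x_0)\ne0$, and
$$\sigma^2=2\,\partial_tU_g(t_0,\cdot)\big/\partial_{xx}U_g(t_0,\cdot)$$
is continuous near $x_0$. Thus $\sigma^2$ is continuous. If (DC) failed, Theorem 1 and Proposition 8 would give a nonzero classical solution for $g=0$ with $|u|\le Ch$.

*Part 3.* If (M) fails, then (DC) fails by Lemma 5. If (M) holds, then $\varphi(1,x)/x\to\infty$, so (11) with $s=0$ gives Theorem 1(b). $\square$

## 7. Proof of Theorem 3

In parts 1 and 2, normalize $h(1)=1$ and put $H=\log h$.

*Part 1.* Suppose the integral in (3) is finite. The expression defining $A_n$ equals $\frac{a_1}{h(a_1)}\prod_{k=1}^np_kq_k$, where
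$$p_k=\frac{(a_{k+1}-b_k)h'(b_k)}{h(a_{k+1})},\qquad q_k=\frac{m([a_k,b_k])\,h(a_k)}{h'(b_k)}.$$
By convexity, $a_1/h(a_1)$ is bounded and $p_k\le\min\{1,H(a_{k+1})-H(a_k)\}$.

For each integer $i\ge0$, group the indices $k$ with $i\le H(a_k)<i+1$. Within this group,
$$\sum p_k\le2,\qquad\sum q_k\le c_i:=e^{i+1}\int_{\{H\ge i\}}\frac{dm}{h'}.$$
Moreover $\sum_ic_i\le\frac{e^2}{e-1}\int_1^\infty(h/h')\,dm<\infty$.

If the group has $r$ members, the arithmetic–geometric mean inequality bounds its product by
$$(2c_i/r^2)^r\le\prod_{l=1}^r\frac{2c_i}{l^2}.$$
Therefore $A_n\le C\epsilon_1\cdots\epsilon_n$, where $(\epsilon_n)$ is the nonincreasing rearrangement of the summable family $\{2c_i/l^2:i\ge0,\ l\ge1\}$. As in Lemma 5, Carleman's inequality shows that (DC) fails.

*Part 2.* Put $q=h'/h$ and $\vartheta=\sigma^2q^2$. Then $dx=dH/q$ and $dm=2q\,dH/\vartheta$. The integral in (3) equals $\int dH/\vartheta$.

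Since $d\log q/dH=hh''/h'^2-1$ is bounded, $q$ varies by a bounded factor when $H$ increases by $1$. Choose $H(a_k)=k-1$ and $H(b_k)=k-\frac12$. For $k\le n$,
$$(a_{k+1}-b_k)\,m([a_k,b_k])\ge c/\vartheta(a_{n+1}).$$
As $h(a_{n+1})=e^n$, we get $A_n^{1/n}\ge c/(e\,\vartheta(a_{n+1}))$. Because $\vartheta$ is nondecreasing, (3) implies (DC).

*Part 3.* Choose $1=x_1<x_2<\cdots$ with $x_{k+1}\ge2x_k$, such that $h(x)\ge k!\,x$ whenever $x\ge x_k$ and $k\ge2$. Define a convex weight by $\tilde h(1)=1$ and $\tilde h'=k!$ on $[x_k,x_{k+1})$. Then $\tilde h/\tilde h'\le x$ and $\tilde h\le Ch$. On $I_k=(x_k,(1+1/k)x_k)$ we have $\tilde h/\tilde h'\le2x/k$.

Take smooth $\chi_k\ge0$ with compact support in $I_k$ and $\int x\chi_k\,dx=1/k$. Define $\sigma>0$ by
$$\sigma^{-2}=x^{-3}+\sum_k\chi_k.$$
Then (M) holds, because $\sum1/k=\infty$. However,
$$\int_1^\infty\frac{\tilde h}{\sigma^2\tilde h'}\,dx\le1+\sum_k\frac2{k^2}<\infty.$$
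By part 1, (DC) fails for $\tilde h$, and hence for $h$. $\square$
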